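\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{main}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of quantitative stratification\\ for $F$-subharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chu's Minkowski estimate for the quantitative strata of $\mathbb G$-plurisubharmonic functions, and of the three other main theorems of his paper. An $F$-subharmonic function is a subsolution of a linear equation that is elliptic in the radial direction. Caccioppoli's inequality for this equation bounds the failure of homogeneity, summed over all scales. This one inequality replaces the restriction to planes and the rigidity theorems of the original proof. It also extends the estimate to every convex ST-invariant cone subequation of Riesz characteristic $p\ge2$.
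\end{abstract}

\section{Introduction}

\subsection*{Setting}
We use the setting of Harvey--Lawson \cite{HL1} and Chu \cite{C}. Let $F\subsetneq\Sym(n)$ be a closed convex cone containing the positive semidefinite matrices. Assume that $F$ is invariant under conjugation by a group $G\subset O(n)$ that is transitive on the unit sphere (ST-invariance). Passing to the closure, we take $G$ compact. The polar cone
\[
F^\circ=\{a\in\Sym(n):\tr(aA)\ge0\text{ for all }A\in F\}
\]
consists of positive semidefinite matrices. The \emph{Riesz characteristic} of $F$ is
\[
p=\sup\{\tau: I-\tau\, e\otimes e\in F\},\qquad |e|=1 ,
\]
and does not depend on $e$. Averaging a nonzero element of $F^\circ$ over $G$ gives $I\in F^\circ$, so $p\le n$. As in \cite{C}, we assume $p\ge2$.

An upper semicontinuous function $u\not\equiv-\infty$ with values in $[-\infty,\infty)$ is \emph{$F$-subharmonic} if $D^2u\in F$ in the viscosity sense. For example, let $\mathbb G$ be a compact $G$-invariant set of $p$-planes. The cone $F(\mathbb G)=\{A:\tr(A|_P)\ge0\text{ for all }P\in\mathbb G\}$ has characteristic $p$, and its subharmonic functions are called \emph{$\mathbb G$-plurisubharmonic}.

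Write $B_r=B_r(0)$. Let $M(x,r)$ and $V(x,r)$ be the supremum and the mean of $u$ on $B_r(x)$, and $S(x,r)$ its mean on $\partial B_r(x)$. Put
\[
u_{x,s}(y)=\begin{cases}s^{p-2}u(x+sy),&p>2,\\ u(x+sy)-M(x,s),&p=2,\end{cases}
\qquad
K_p(r)=\begin{cases}-r^{2-p},&p>2,\\ \log r,&p=2.\end{cases}
\]
The \emph{density} $\Theta(u,x)$ is the limit as $r\to0$ of any one of $M/K_p$, $S/K_p$, $V/K_p$. A \emph{tangent} at $x$ is an $L^1_\loc(\R^n)$ limit of $u_{x,s_i}$ with $s_i\to0$. \emph{Strong uniqueness} holds for $F$ if every tangent of every $F$-subharmonic function is a multiple of $K_p(|y|)$.

A subharmonic function $h$ on $\R^n$ is \emph{homogeneous} if $h_{0,s}=h$ for all $s>0$. It is \emph{$k$-homogeneous} if it is also invariant under translations along some $k$-plane. We call $u$ \emph{$(k,\eta,s,x)$-homogeneous} if $\|u_{x,s}-h\|_{L^1(B_1)}<\eta$ for some $k$-homogeneous $h$. For $u$ defined on $B_2$, the strata are
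\begin{align*}
\cS^k(u)&=\{x:\text{no tangent at $x$ is $(k+1)$-homogeneous}\},\\
\cS^k_{\eta,r}(u)&=\{x:\text{$u$ is $(k+1,\eta,s,x)$-homogeneous for no $s\in[r,1)$}\},
\end{align*}
together with $\cS^k_\eta(u)=\bigcap_r\cS^k_{\eta,r}(u)$ and $\cS(u)=\cS^{n-1}(u)$.

Fix $n,p,\Lambda$. Let $\cU$ be the class of functions on $B_2$ with $\|u\|_{L^1(B_2)}\le\Lambda$ that are $F$-subharmonic for some $F$ as above of characteristic $p$.

\begin{main}
Let $u\in\cU$ be $F$-subharmonic, let $k\in\{0,\dots,n\}$, and let $\eta,\varepsilon,c>0$.
\begin{enumerate}
\item[\rm(A)] For $0<r<1$,
\[
\Vol\big(B_r(\cS^k_{\eta,r}(u))\cap B_1\big)\le C(n,p,\Lambda,\eta,\varepsilon)\,r^{n-k-\varepsilon}.
\]
\item[\rm(B)] We have $\dim_H\cS^k(u)\le k$ and $\cS(u)=\cS^{\lfloor n-p\rfloor}(u)$. For $k<n$ and $0<r<1/5$,
\[
\Vol\big(B_r(\cS^k_\eta(u)\cap B_1)\big)\le C(n,p)\,\eta^{-1}\,\Delta u(B_{1+r})\,r^p .
\]
\item[\rm(C)] The set of points of $\cS^k(u)$ at which $u$ has a unique tangent is $k$-rectifiable: it is covered by countably many Lipschitz graphs over $k$-planes.
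\item[\rm(D)] If strong uniqueness holds for $F$, then $\#\{x\in B_1:\Theta(u,x)\ge c\}\le C(c,\Lambda,F)$.
\item[\rm(E)] Every tangent is homogeneous. If $p>2$, the tangent at each point is unique.
\end{enumerate}
\end{main}

\subsection*{Previous results}
Harvey and Lawson \cite{HL1} proved that densities and tangents exist, and proved strong uniqueness for large classes of $F$. For $F(\mathbb G)$ they proved that tangents are homogeneous, and unique if $p>2$ \cite{HL2}. For $p=2$ uniqueness can fail, as Kiselman had shown \cite{K}.

The best previous stratification results I know are Theorems 1.9--1.12 of Chu \cite{C}. In order, they are:
\begin{itemize}
\item (B), with the volume bound stated for $k=n-p$, assuming that tangents are homogeneous;
\item (C), assuming that all tangents are unique;
\item (D), for $p>2$;
\item (A), for $F=F(\mathbb G)$ and $\varepsilon=\eta$, with a constant depending on $\mathbb G$.
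\end{itemize}
I know of no other proof of these theorems. The abstract theorem of Focardi, Marchese and Spadaro \cite{FMS} supplies the covering step of (A), but takes quantitative rigidity and cone splitting as hypotheses.

\subsection*{What is new}
Chu proves (A) by restricting $u$ to the planes of $\mathbb G$, using the Harvey--Lawson restriction theorem. He builds a three-term energy from integrals over $\mathbb G$ and controls it through an incidence fibre bundle. He then proves convergence on almost every plane, and separate rigidity theorems for $p>2$ and $p=2$. A cone-splitting lemma is iterated with a hierarchy of constants before the covering argument begins. Part (B) needs a separate dimension reduction. Part (D) needs a second energy and a third rigidity statement.

Here the energies and rigidity statements are replaced by one inequality, Proposition~\ref{energy}. For $p>2$ it reads
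\[
\int_{B_{1/8}}\Big(y\cdot\nabla\exp\big(|y|^{p-2}u(x+y)\big)\Big)^2\,\frac{dy}{|y|^n}\le C(n,p,\Lambda).
\]
Its proof is the chain rule and an integration by parts in one variable. The integrand measures the failure of homogeneity directly, so no rigidity theorem is needed. Cone splitting is done by subtracting two Euler equations, and is not iterated. There is no restriction to planes and no dimension reduction.

The proof also gives more than Chu's statements: (A), (B) and (E) hold for every $F$, and (D) includes $p=2$. By (C) and (E), all strata are rectifiable whenever $p>2$. I have not found these extensions in the literature.

Several ideas are borrowed. Cone splitting and the sorting of points by their bad scales are due to Cheeger and Naber \cite{CN}. The pigeonhole argument in (D) is from Naber, Valtorta and Veronelli \cite{NVV}, and (C) uses the classical cone criterion for rectifiability. Chu uses all of these. The monotonicity and bounds in Section~2 are essentially in \cite{HL1}, following \cite{K} for $p=2$. All of them are proved again below.

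\subsection*{Quoted facts}
From the theory of subequations we quote only the equivalence of the viscosity and distributional definitions (\cite[Theorem 1.1]{HL3}, \cite[Theorem 9.5]{HL1}):
\begin{quote}
On a connected open set, $u$ is $F$-subharmonic if and only if it is subharmonic and $\tr(aD^2u)\ge0$ as a distribution for every $a\in F^\circ$.
\end{quote}
Thus mollification and $L^1_\loc$ limits preserve $F$-subharmonicity.

We also use classical facts about subharmonic functions \cite[\S3.2]{H}. Two that agree almost everywhere are equal. A sequence bounded in $L^1_\loc$ has a subsequence converging in $L^1_\loc$ to a subharmonic function. If $v_i\to v$ in $L^1_\loc$, then $\limsup\max_Kv_i\le\max_Kv$ for compact $K$ (Hartogs' lemma).

The assertions of the Theorem that involve no constant are local, and are unchanged on replacing $u$ by $u_{x,\rho}$. It therefore suffices to prove them at points of $B_{3/2}$, and they hold without a global $L^1$ bound.

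\section{A linear operator}

\begin{lemma}\label{linear}
There is a continuous map $a:\R^n\setminus\{0\}\to F^\circ$ such that
\[
a(y)y=y,\qquad \tr a(y)=p,\qquad a(\lambda gy)=g\,a(y)\,g^T\quad(\lambda>0,\ g\in G).
\]
\end{lemma}

\begin{proof}
Fix a unit vector $e$. The matrix $I-p\,e\otimes e$ lies on $\partial F$. A supporting hyperplane there gives a nonzero $a_0\in F^\circ$ with $\tr a_0=p\langle a_0e,e\rangle$. Normalize so that $\tr a_0=p$. For every unit vector $f$ we have $I-p\,f\otimes f\in F$, so $\langle a_0f,f\rangle\le1$. Equality holds at $f=e$, hence $a_0e=e$. Average $a_0$ over the stabilizer of $e$ in $G$, and then set $a(\lambda ge)=ga_0g^T$.
\end{proof}

Put $Lf(y)=\tr(a(y)D^2f(y))$. If $u$ is smooth and $F$-subharmonic, then $L[u(x+\cdot)]\ge0$. Since $a(y)\ge0$ and $a(y)y=y$,
\begin{equation}\label{radial}
|y|^2\langle a(y)\xi,\xi\rangle\ge(y\cdot\xi)^2\qquad(\xi\in\R^n).
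\end{equation}
Let $\bar f$ denote the mean of $f$ over the spheres $|y|=r$. By transitivity, $\bar f$ is the Haar average of $f\circ g$ over $G$. Since $L$ commutes with $G$,
\begin{equation}\label{mean}
\overline{Lf}=L\bar f=\bar f_{rr}+\frac{p-1}{r}\,\bar f_r .
\end{equation}

Define $\theta(x,r)=r^{p-n}\Delta u(B_r(x))/|\partial B_1|$. The classical Jensen formula says that
\begin{equation}\label{jensen}
S(x,R)-S(x,r)=\int_r^R\theta(x,s)\,s^{1-p}\,ds .
\end{equation}
For smooth $u$, the function $\theta=r^{p-1}\partial_rS$ is nondecreasing in $r$, by \eqref{mean}. By mollification and the left continuity of $\theta$, the same holds for all $u$. Write $\theta(x,0)$ for the limit at $r=0$. Averaging \eqref{jensen} gives
\begin{equation}\label{ball}
V(x,R)-V(x,r)=\int_r^R\tilde\theta(s)\,s^{1-p}\,ds,\qquad
\tilde\theta(s)=n\int_0^1\theta(x,\tau s)\,\tau^{n-p+1}\,d\tau\le n\theta(x,s).
\end{equation}
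The function $\tilde\theta$ is nondecreasing, so $\lim_{r\to0}V/K_p$ exists. Since $V\le S\le M$, each of the three densities is at most $C(n,p)\,\theta(x,0)$.

\begin{lemma}\label{bounds}
Let $u\in\cU$, $x\in B_{3/2}$ and $r\le1/4$. With $C=C(n,p)$,
\[
\theta(x,r)\le C\Lambda,\qquad \|u_{x,r}\|_{L^1(B_1)}\le C\Lambda,\qquad
\limsup_{s\to0}\|u_{x,s}\|_{L^1(B_1)}\le C\theta(x,0).
\]
If $u_i\in\cU$, $x_i\in B_{3/2}$ and $s_i\to0$, then a subsequence of $(u_i)_{x_i,s_i}$ converges in $L^1_\loc(\R^n)$.
\end{lemma}

\begin{proof}
The sub-mean value inequality gives $u\le C\Lambda$ on $B_{7/4}$. Testing against a cutoff supported in $B_{15/8}$ gives $\Delta u(B_{7/4})\le C\Lambda$. The bound on $\theta$ follows by monotonicity. Now omit $x$ from the notation, and let $D(r)$ be the mean of $|u_{x,r}|$ over $B_1$.

If $p>2$, then $|u|\le C\Lambda-u$ and \eqref{ball} give
\[
D(r)\le r^{p-2}\big(C\Lambda-V(R)\big)+C\theta(R)\qquad(r\le R\le1/4).
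\]
Take $R=1/4$ for the second bound. Let $r\to0$ and then $R\to0$ for the third.

If $p=2$, then $D=M-V$, which is at most $C\Lambda$ on $[1/12,1/4]$. Let $r\le1/12$. For $z\in B_r(x)$ we have $B_r(x)\subset B_{2r}(z)\subset B_{3r}(x)$. The sub-mean value inequality on $B_{2r}(z)$ therefore gives $M(3r)-u(z)\ge2^{-n}(M(3r)-V(r))$. Hence, by \eqref{ball},
\[
D(r)\le(1-2^{-n})\big(M(3r)-V(r)\big)\le(1-2^{-n})D(3r)+C\theta(3r).
\]
Iteration gives the second bound, and taking $\limsup$ then gives the third.

Finally, for $R\ge1$ and $Rs\le1/4$, the function $u_{x,s}(Ry)-R^{2-p}u_{x,Rs}(y)$ is constant. Integrating over $B_{1/R}$ bounds this constant by $C(n,p,R)\Lambda$. So $u_{x,s}$ is bounded in $L^1(B_R)$, and compactness follows.
\end{proof}

This proof uses only the $L^1$ norm on $B_{15/8}$. The bounds therefore also hold for mollifications of $u$ at scales less than $1/8$.

\section{The energy inequality}

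For a function $v$ defined near $0$, put
\[
W[v]=|y|^{p-2}v\quad\text{if }p>2,\qquad W[v]=v-\bar v\quad\text{if }p=2 .
\]
The map $W$ is continuous in $L^1$ on every annulus centred at $0$. Write $w_x=W[u(x+\cdot)]$.

\begin{proposition}\label{energy}
Let $u\in\cU$ and $x\in B_{3/2}$. Then $w_x\le b:=C(n,p)\Lambda$ almost everywhere on $B_{1/4}$. The weak derivative $y\cdot\nabla e^{w_x}$ belongs to $L^2_\loc(B_{1/8}\setminus\{0\})$, and
\[
\int_{B_{1/8}}(y\cdot\nabla e^{w_x})^2\,\frac{dy}{|y|^n}\le C(n,p,\Lambda).
\]
\end{proposition}

\begin{proof}
Suppose first that $u$ is smooth, and write $w=w_x$. For $p>2$ the upper bound follows from $u\le C\Lambda$. For $p=2$ it follows from $w(y)\le M(x,|y|)-V(x,|y|)$ and Lemma~\ref{bounds}.

Let $t=\log|y|$, so that $\partial_t=y\cdot\nabla$, and let primes denote $t$-derivatives. Since $L|y|^{2-p}=0$ and $a(y)y=y$,
\[
\cL f:=|y|^pL\big(|y|^{2-p}f\big)=|y|^2Lf-2(p-2)\,\partial_tf .
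\]
By \eqref{mean}, $\overline{\cL f}=\bar f''-(p-2)\bar f'$.

Put $\vartheta(t)=\theta(x,e^t)$, so $\vartheta'\ge0$. If $p>2$, then $\cL w\ge0$. If $p=2$, then $\cL w\ge-\partial_t^2S(x,e^t)=-\vartheta'$. In both cases, the chain rule and \eqref{radial} give
\[
\cL e^{2w}=2e^{2w}\cL w+4e^{2w}|y|^2\langle a\nabla w,\nabla w\rangle
\ \ge\ -2e^{2b}\vartheta'+4(\partial_te^w)^2 .
\]
Take spherical means. The function $\varphi=\overline{e^{2w}}$ takes values in $[0,e^{2b}]$, and
\[
4\,\overline{(\partial_te^w)^2}\le\varphi''-(p-2)\varphi'+2e^{2b}\vartheta' .
\]
For large $T$, choose a cutoff $0\le\chi\le1$ supported in $(-T-1,\log\frac14)$ and equal to $1$ on $[-T,\log\frac18]$, with $\int(|\chi'|+|\chi''|)$ bounded independently of $T$. Integration by parts gives
\[
4\int\chi\,\overline{(\partial_te^w)^2}\,dt\le\int\varphi\,\big(\chi''+(p-2)\chi'\big)\,dt+2e^{2b}\theta(x,\tfrac14)\le C(n,p,\Lambda).
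\]
Let $T\to\infty$. Since $|y|^{-n}dy$ is the product of $dt$ and surface measure on $\partial B_1$, this is the claim.

For general $u$, apply this to its mollifications. The corresponding functions $w$ are at most $b$ and converge to $w_x$ in $L^1$ on annuli, so their exponentials also converge in $L^1$. The estimate passes to the limit by weak compactness and lower semicontinuity in $L^2$.
\end{proof}

It follows that
\[
E_u(x,r)=\theta(x,r)+\int_{B_r}(y\cdot\nabla e^{w_x})^2\,\frac{dy}{|y|^n}\qquad(x\in B_{3/2},\ 0<r\le\tfrac18)
\]
is a sum of two nonnegative nondecreasing functions of $r$, and is bounded by a constant $E_0(n,p,\Lambda)$.

Call a sequence $(u_i,x_i,s_i)$, with $u_i\in\cU$ and $x_i\in B_{3/2}$, \emph{pinched} if $s_i\to0$ and
\[
E_{u_i}(x_i,Rs_i)-E_{u_i}(x_i,s_i/R)\to0\qquad\text{for every }R>1 .
\]
For fixed $u$ and $x$, every sequence $(u,x,s_i)$ with $s_i\to0$ is pinched.

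\begin{lemma}\label{blowup}
Let $(u_i,x_i,s_i)$ be pinched, and let $v_i=(u_i)_{x_i,s_i}\to U$ in $L^1_\loc(\R^n)$.
\begin{enumerate}
\item[\rm(a)] $U$ is homogeneous. In particular, every tangent is homogeneous.
\item[\rm(b)] If $(u_i,x_i+s_iz_i,s_i)$ is also pinched and $z_i\to z$, then $U$ is invariant along $\R z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_i$ be as in (b); the choice $z_i=0$ is always allowed. Put $x_i'=x_i+s_iz_i$. The functions
\[
W[v_i(z_i+\cdot)](y)=W[u_i(x_i'+\cdot)](s_iy)
\]
converge in $L^1$ on annuli to $W[U(z+\cdot)]$, and are eventually at most $b$ there. By pinching, the radial derivatives of their exponentials tend to $0$ in $L^2$ on annuli. So $W[U(z+\cdot)]$ is invariant under dilations.

If $p=2$, pinching also shows that along a subsequence $\theta_{u_i}(x_i',s_ir)$ tends to a constant $c_z$, locally uniformly in $r>0$. By \eqref{jensen}, the spherical mean of $U(z+\cdot)$ is then $c_z\log r+\text{const}$. If $p>2$, set $c_z=0$. In both cases
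\begin{equation}\label{scaling}
U(z+\lambda y)=\lambda^{2-p}\,U(z+y)+c_z\log\lambda\qquad(\lambda>0).
\end{equation}
This holds for almost every $y$, hence for every $y$, because both sides are subharmonic.

(a) Take $z=0$. For $p>2$ we are done. For $p=2$ we must also check that $\sup_{B_1}U=0$. Since $\sup_{B_1}v_i=0$, we have $U\le0$ on $B_1$, and Hartogs' lemma gives $y_0\in\overline{B_1}$ with $U(y_0)\ge0$. By \eqref{scaling}, $U(\lambda y_0)\to U(y_0)$ as $\lambda\uparrow1$. So the supremum is $0$.

(b) Differentiate \eqref{scaling} at $\lambda=1$, for the centres $0$ and $z$. As distributions,
\[
y\cdot\nabla U+(p-2)U=c_0,\qquad (y-z)\cdot\nabla U+(p-2)U=c_z .
\]
So $z\cdot\nabla U$ is the constant $c_0-c_z$. But $\nabla U$ is a homogeneous distribution of degree $1-p\ne0$, so this constant vanishes.
\end{proof}

\section{The Minkowski estimate}

The Theorem is trivial for the strata with $k=n$, so from now on $k<n$. Let $0<\delta\le1/8$. Call a scale $s$ \emph{$\delta$-good} for $x\in B_{3/2}$ if
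\[
s\le\delta^2\qquad\text{and}\qquad E_u(x,s/\delta)-E_u(x,\delta s)\le\delta,
\]
and \emph{$\delta$-bad} otherwise. If $s_i$ is $\delta_i$-good for $x_i$ and $\delta_i\to0$, then $(u_i,x_i,s_i)$ is pinched. We need two further remarks.
\begin{enumerate}
\item[(G1)] For fixed $u,x,\delta$, every sufficiently small scale is $\delta$-good.
\item[(G2)] If $s_0\le n$ and $s_{j+1}\le s_j/2$, then at most $N=N(n,p,\Lambda,\delta)$ of the $s_j$ are $\delta$-bad for $x$.
\end{enumerate}
The first holds because $E_u(x,r)$ has a limit as $r\to0$. For the second, at most $1+\log_2(n/\delta^2)$ of the scales exceed $\delta^2$. The intervals $[\delta s_j,s_j/\delta]$ of the other scales overlap at most $1+\log_2(\delta^{-2})$ times. So the increments of $E_u$ over them sum to at most $E_0(1+\log_2(\delta^{-2}))$, and each bad one exceeds $\delta$.

\begin{lemma}\label{flat}
Given $\eta,\gamma>0$, there is $\delta=\delta(n,p,\Lambda,\eta,\gamma)\le\eta$ with the following property. Suppose that $s$ is $\delta$-good for $x$, and that $u\in\cU$ is not $(k+1,\eta,s,x)$-homogeneous. Then the points of $\overline{B_s(x)}\cap B_{3/2}$ for which $s$ is $\delta$-good lie within distance $\gamma s$ of an affine $k$-plane.
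\end{lemma}

\begin{proof}
Otherwise take counterexamples $(u_i,x_i,s_i)$ with $\delta_i\to0$. We can successively choose $z_i^1,\dots,z_i^{k+1}\in\overline{B_1}$, each at distance at least $\gamma$ from the span of its predecessors, such that $s_i$ is $\delta_i$-good for every $x_i+s_iz_i^j$. Along a subsequence, $(u_i)_{x_i,s_i}\to U$ and the $z_i^j$ converge to $k+1$ linearly independent vectors. By Lemma~\ref{blowup}, $U$ is $(k+1)$-homogeneous. This is a contradiction for large $i$.
\end{proof}

For $\eta\le1/8$, let $X(\eta,r)$ be the set of $x\in B_{3/2}$ such that $u$ is $(k+1,\eta,s,x)$-homogeneous for no $s\in[r,\eta]$.

\begin{proposition}\label{count}
For $0<r<1$, the set $X(\eta,r)$ is covered by at most $C(n,p,\Lambda,\eta,\varepsilon)\,r^{-k-\varepsilon}$ cubes of side at most $r$.
\end{proposition}

\begin{proof}
For an integer $q\ge2$, consider the half-open $q$-adic cubes. A cube of generation $j$ has side $q^{-j}$, diameter $s_j=\sqrt n\,q^{-j}$, and $q^n$ children. By comparing volumes, at most $C_0q^k$ of the children come within $q^{-j-1}$ of a given affine $k$-plane, where $C_0=C_0(n)\ge1$.

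Fix $q$ with $q^\varepsilon\ge2C_0$. Take $\delta$ from Lemma~\ref{flat} with $\gamma=1/(q\sqrt n)$, and $N$ from (G2). Choose $m$ with $q^{-m}\le r<q^{1-m}$.

For $J\subset\{0,\dots,m-1\}$, let $X_J$ be the set of $x\in X(\eta,r)$ whose $\delta$-bad scales among $s_0,\dots,s_{m-1}$ are exactly those indexed by $J$. It is empty unless $|J|\le N$. If $j<m$ and $j\notin J$, and a cube of generation $j$ meets $X_J$, then $r<s_j\le\eta$. By Lemma~\ref{flat}, at most $C_0q^k$ children of that cube meet $X_J$. If $j\in J$, at most $q^n$ children do.

At most $4^n$ cubes of generation $0$ meet $B_{3/2}$, and there are $2^m$ sets $J$. So the number of cubes of generation $m$ that meet $X(\eta,r)$ is at most
\[
2^m\cdot4^nq^{nN}(C_0q^k)^m\le4^nq^{nN}q^{m(k+\varepsilon)}\le4^nq^{nN}(q/r)^{k+\varepsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (A)]
Decreasing $\eta$ enlarges $\cS^k_{\eta,r}(u)$, so assume $\eta\le1/8$. The estimate is trivial for $r>1/2$. For $r\le1/2$, the set $B_r(\cS^k_{\eta,r}(u))\cap B_1$ lies in $B_r(X(\eta,r))$. By Proposition~\ref{count}, its volume is at most $Cr^{-k-\varepsilon}(3r)^n$.
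\end{proof}

\section{The remaining statements}

\begin{proof}[Proof of (B)]
\emph{Dimension.} By Proposition~\ref{count}, each set $X(\eta)=\bigcap_rX(\eta,r)$ has Hausdorff dimension at most $k$. Suppose that $x\in B_{3/2}$ lies in none of the sets $X(1/i)$, $i\ge8$. Then there are $s_i\to0$ and $(k+1)$-homogeneous $h_i$ with $\|u_{x,s_i}-h_i\|_{L^1(B_1)}\to0$. Along a subsequence, $u_{x,s_i}$ converges to a tangent $U$, and the invariant $(k+1)$-planes of the $h_i$ converge to a plane $P$. For $z\in P$ we get $z\cdot\nabla U=0$ on $B_1$, hence on $\R^n$ by Lemma~\ref{blowup}(a). Thus $x\notin\cS^k(u)$. So $\cS^k(u)\cap B_{3/2}\subset\bigcup_iX(1/i)$, which has dimension at most $k$.

\emph{The top stratum.} It suffices to show that a $j$-homogeneous function $h$ with $j>n-p$ is zero. If $j<n$, regard $h$ as a subharmonic function of $n-j$ variables. By scaling, its Laplacian has mass $\kappa r^{n-j-p}$ in the ball of radius $r$, for some $\kappa\ge0$. This mass is nondecreasing in $r$ and the exponent is negative, so $\kappa=0$ and $h$ is harmonic. If $j=n$, then $h$ is constant. In either case $h$ is finite and continuous, so $h=\lim_{s\to0}h_{0,s}=0$.

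\emph{The volume bound.} Let $x\in Z:=\cS^k_\eta(u)\cap B_1$. The zero function is $(k+1)$-homogeneous, so $\|u_{x,s}\|_{L^1(B_1)}\ge\eta$ for all small $s$. Lemma~\ref{bounds} and monotonicity give
\[
\eta\le C\theta(x,0)\le C'r^{p-n}\Delta u(B_r(x)),
\]
with constants depending only on $n$ and $p$. A maximal disjoint family of balls $B_r(x_i)$ with $x_i\in Z$ therefore has at most $C'\eta^{-1}r^{p-n}\Delta u(B_{1+r})$ members. The balls $B_{3r}(x_i)$ cover $B_r(Z)$, and the bound follows.
\end{proof}

\begin{proof}[Proof of (C)]
Let $x\in\cS^k(u)\cap B_{3/2}$ have the unique tangent $U$. Since $U$ is homogeneous, the space $Z=\{z:z\cdot\nabla U=0\}$ has dimension at most $k$. From a fixed countable dense set of $k$-planes, choose $P$ whose orthogonal projection satisfies $|\pi_Pz|>1/2$ for all unit vectors $z\in Z$. We claim that for some rational $\delta$,
\begin{equation}\label{cone}
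|\pi_P(x'-x)|\ge\tfrac12|x'-x|\qquad\text{whenever the scale $|x'-x|$ is $\delta$-good for $x'$.}
\end{equation}
Otherwise take counterexamples $x_i'$ with $\delta_i\to0$, and put $s_i=|x_i'-x|$. Both $(u,x,s_i)$ and $(u,x_i',s_i)$ are pinched. Along a subsequence, $u_{x,s_i}\to U$ and $(x_i'-x)/s_i\to z$, where $|z|=1$ and $|\pi_Pz|\le1/2$. Lemma~\ref{blowup}(b) gives $z\in Z$, a contradiction.

By (G1), choose a rational $\rho>0$ such that all scales $s\le\rho$ are $\delta$-good for $x$. There are countably many triples $(P,\delta,\rho)$. By \eqref{cone}, the points that share a triple and lie in a given ball of diameter $\rho$ form a Lipschitz graph over a subset of $P$.
\end{proof}

\begin{proof}[Proof of (D)]
Since $\Theta(u,x)\le C\theta(x,0)$, it suffices to bound the size of $Y=\{x\in B_1:\theta(x,0)\ge c\}$. We claim that for some $\delta=\delta(c,\Lambda,F)$ and all distinct $x,x'\in Y$, the scale $|x'-x|$ is $\delta$-bad for $x$.

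Otherwise take $F$-subharmonic counterexamples with $\delta_i\to0$, and put $s_i=|x_i'-x_i|$. Along a subsequence, $v_i=(u_i)_{x_i,s_i}\to U$ and $z_i=(x_i'-x_i)/s_i\to z$ with $|z|=1$. The limit $U$ is $F$-subharmonic and homogeneous, so it is its own tangent at $0$. By strong uniqueness it is a multiple of $K_p(|y|)$. Hence $U$ is smooth near $z$, and $\Delta U(B_{2\rho}(z))=O(\rho^n)$. But monotonicity gives $\Delta v_i(B_\rho(z_i))\ge c|\partial B_1|\rho^{n-p}$ for large $i$. So $\Delta U(B_{2\rho}(z))\ge c|\partial B_1|\rho^{n-p}$ for all $\rho>0$, a contradiction.

Let $Y_0\subset Y$ be finite and nonempty. If $Y_j$ has diameter $d_j>0$, split it into at most $C_1(n)$ sets of diameter at most $d_j/4$, and let $Y_{j+1}$ be one with the most points. The process ends at a single point, $Y_\ell=\{x\}$, and $\#Y_0\le C_1^\ell$. For each $j<\ell$, some point of $Y_j$ is at a distance $\sigma_j\in[d_j/2,d_j]$ from $x$. These scales are $\delta$-bad for $x$, and they satisfy $\sigma_0\le2\le n$ and $\sigma_{j+1}\le\sigma_j/2$. By (G2), $\ell\le N$. Hence $\#Y\le C_1^N$.
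\end{proof}

\begin{proof}[Proof of (E)]
Homogeneity is Lemma~\ref{blowup}(a). Let $p>2$, and let $U,U'$ be tangents at $x$. The function $v=\max(u(x+\cdot),U)$ is $F$-subharmonic near $0$, directly from the viscosity definition. Since $U$ is homogeneous, $v_{0,s}=\max(u_{x,s},U)$. By \eqref{ball} applied to $v$, the integral $\int_{B_1}v_{0,s}$ has a limit as $s\to0$. Computing it along the sequences that define $U$ and $U'$ gives
\[
\int_{B_1}U=\int_{B_1}\max(U',U).
\]
So $U'\le U$ almost everywhere on $B_1$. By symmetry and homogeneity, $U'=U$.
\end{proof}

\begin{thebibliography}{NVV}

\bibitem[CN]{CN} J. Cheeger and A. Naber, \emph{Lower bounds on Ricci curvature and quantitative behavior of singular sets}, Invent. Math. 191 (2013), 321--339.

\bibitem[C]{C} J. Chu, \emph{Quantitative stratification of $F$-subharmonic functions}, Comm. Anal. Geom. 29 (2021), 1335--1389. Theorem numbers refer to the 2016 preprint, arXiv:1610.09946.

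\bibitem[FMS]{FMS} M. Focardi, A. Marchese and E. Spadaro, \emph{Improved estimate of the singular set of Dir-minimizing $Q$-valued functions via an abstract regularity result}, arXiv:1409.2320.

\bibitem[HL1]{HL1} F. R. Harvey and H. B. Lawson, Jr., \emph{Tangents to subsolutions: existence and uniqueness, Part I}, Ann. Fac. Sci. Toulouse Math. (6) 27 (2018), 777--848. Theorem numbers refer to arXiv:1408.5797.

\bibitem[HL2]{HL2} F. R. Harvey and H. B. Lawson, Jr., \emph{Tangents to subsolutions: existence and uniqueness, Part II}, J. Geom. Anal. 27 (2017); arXiv:1408.5851.

\bibitem[HL3]{HL3} F. R. Harvey and H. B. Lawson, Jr., \emph{The equivalence of viscosity and distributional subsolutions for convex subequations -- a strong Bellman principle}, Bull. Braz. Math. Soc. 44 (2013); arXiv:1301.4914.

\bibitem[H]{H} L. H\"ormander, \emph{Notions of Convexity}, Progress in Mathematics 127, Birkh\"auser, 1994.

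\bibitem[K]{K} C. O. Kiselman, \emph{Tangents of plurisubharmonic functions}, in International Symposium in Memory of Hua Loo Keng, Vol. II, Springer, 1991, 157--167.

\bibitem[NVV]{NVV} A. Naber, D. Valtorta and G. Veronelli, \emph{Quantitative regularity for $p$-harmonic maps}, Comm. Anal. Geom. 27 (2019), 111--159.

\end{thebibliography}
\end{document}
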